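# Kernel Stein discrepancies on Hilbert space: separation and a sharp criterion for convergence control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wynne, Kasprzak and Duncan defined a first-order and a second-order kernel Stein discrepancy (KSD) for Gibbs measures on a Hilbert space. They proved a Fourier representation and separation theorems, and asked when these discrepancies metrise weak convergence. We extend the representation to all sufficiently smooth translation-invariant kernels and prove one separation theorem for both operators. We then answer their question for dissipative targets in infinite dimensions. No kernel allowed in their paper controls weak convergence, with either operator. For radial kernels built from a Bernstein function $\psi$, the second-order KSD controls weak convergence if and only if $\int_1^\infty dr/(r^3|\psi''(r)|)<\infty$. We also give explicit kernels that exactly metrise weak or Wasserstein convergence to the target.

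## 1. Setting and known results

Let $H$ be a real, separable, infinite-dimensional Hilbert space, and let $B_R$ be its closed ball of radius $R$. Let $C$ be a trace-class covariance with orthonormal eigenbasis $(e_j)$ and eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$. Write $x_j=\langle x,e_j\rangle$, and let $\Pi_n$ be the projection onto $H_n=\operatorname{span}(e_1,\dots,e_n)$.

The target is a probability measure $P\propto e^{-U}N_C$, where $N_C$ is the centred Gaussian measure with covariance $C$. Its drift is $b(x)=x+C\,DU(x)$. The two Stein operators of [WKD] are

$$Af=\operatorname{Tr}(CD^2f)-\langle b,Df\rangle,\qquad A_vF=\sum_j(\lambda_j\partial_jF_j-b_jF_j).$$

For a scalar kernel $k$ with reproducing kernel Hilbert space $\mathcal H_k$, the second-order and first-order ("vectorised") KSDs are

$$S_k(Q)=\sup_{\|f\|_k\le1}\Big|\int Af\,dQ\Big|,\qquad S^v_k(Q)=\sup_{\sum_j\|F_j\|_k^2\le1}\Big|\int A_vF\,dQ\Big|.$$

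We always assume that $D_1^iD_2^jk$ exists and is continuous for $i,j\le m$, where $m=2$ for $S_k$ and $m=1$ for $S_k^v$. We use the following standard facts [WKD, Theorem 3.1 and Appendix; the differentiability arguments there are local].

- We have $\mathcal H_k\subset C^m$ and $|D^if(x)[u]|^2\le\|f\|_k^2\,D_1^iD_2^ik(x,x)[u,u]$ for $i\le m$ and $u\in H^i$.
- We have $Af(x)=\langle f,\xi(x)\rangle_k$, where $\langle\xi(x),\xi(y)\rangle_k=h(x,y):=A_xA_yk(x,y)$ is the *Stein kernel*.
- Call $Q$ *admissible* if $\int h(x,x)^{1/2}dQ<\infty$. Then $S_k(Q)^2=\|\int\xi\,dQ\|_k^2=\iint h\,dQ\,dQ$.
- The same holds for $S_k^v$, with $h^v=\sum_j(\lambda_j\partial_{x_j}-b_j(x))(\lambda_j\partial_{y_j}-b_j(y))k$.

A KSD *controls weak convergence* if every sequence of admissible probability measures whose KSD tends to $0$ converges weakly to $P$. Here $H$ carries its norm topology.

**Known results on Hilbert space.** Under moment assumptions that include $\int\|x\|^2dQ<\infty$, [WKD, Theorems 4.1–4.3] prove the following.

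1. Both KSDs have a Fourier representation if $k(x,y)=\hat\mu(x-y)$ for a Borel measure $\mu$ on $H$.
2. Both KSDs separate $P$ from $Q$ if this $\mu$ has full support.
3. $S^v_k$ separates for the kernels $e^{-\|T(x-y)\|^2/2}$ (SE-$T$) and $(1+\|T(x-y)\|^2)^{-1/2}$ (IMQ-$T$) if $T^*$ is surjective.

They leave the analogue of the third result for $S_k$ unproved, and they call the metrisation of weak convergence a central question.

**Known results on convergence.** On $\mathbb R^d$, Gorham and Mackey [GM] proved that the first-order IMQ KSD controls weak convergence for distantly dissipative targets with Lipschitz score. They also showed that rapidly decaying kernels fail when $d\ge3$. Barp, Simon-Gabriel, Girolami and Mackey [BSGM] constructed KSDs on $\mathbb R^d$ that metrise weak convergence to $P$. Kanagawa, Barp, Gretton and Mackey [KBGM] did the same for Wasserstein convergence. See [LMO] for a recent account.

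On more general spaces, [HSR] and [BSGM] reduce convergence control to tightness, which they verify for KSDs in locally compact settings. I know of no earlier convergence-control theorem, positive or negative, for the discrepancies of [WKD] in infinite dimensions.

## 2. New results

Call a function *moderate* if its norm is at most $K_\varepsilon e^{\varepsilon\|x\|^2}$ for every $\varepsilon>0$. Call $k$ moderate if $D_1^iD_2^ik(x,x)$ is moderate for $i\le m$. The convergence theorems use two assumptions.

- **(G)** $U\in C^1(H)$ and $DU$ is moderate.
- **(D)** $\langle x,b(x)\rangle\ge a\|x\|^2-c$ for some $a>0$ and $c\ge0$.

Both hold if $U\in C^1$ and $DU$ is bounded. This covers the Brownian and conditioned-diffusion targets of [WKD]. We put $c_1=c+\operatorname{Tr}C$ and write $K$ for constants that may change from line to line.

### Representation and separation

Let $k(x,y)=\kappa(x-y)$. By Bochner's theorem, $\kappa|_{H_n}$ is the Fourier transform of a finite measure $\mu_n$ on $H_n$. Say that $\kappa$ has *full spectrum* if, for every $s_0\in H$ and every Hilbert–Schmidt operator $L$,

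$$\limsup_n\ \mu_n\{s:\|L(s-s_0)\|<1\}>0 .$$

The Stein identities for a measure $Q$ are

$$\int(\lambda_j\partial_jf-b_jf)\,dQ=0\quad\text{for all } j \text{ and all } f\in C_b^1(H),\tag{S1}$$

$$\int Af\,dQ=0\quad\text{for all } f\in C_b^2(H).\tag{S2}$$

**Theorem 1.** Let $b:H\to H$ be any Borel map, and let $Q$ be a probability measure with $\int\|b\|\,dQ<\infty$. Assume $\kappa\in C_b^2$ in statements about $S^v_k$, and $\kappa\in C_b^4$ in statements about $S_k$. Put

$$\Phi(s)=\int(iCs-b(x))e^{i\langle s,x\rangle}dQ(x),\qquad \Psi(s)=-\int(\langle Cs,s\rangle+i\langle b(x),s\rangle)e^{i\langle s,x\rangle}dQ(x).$$

(a) $S_k^v(Q)^2=\lim_n\int\|\Phi\|^2d\mu_n$ and $S_k(Q)^2=\lim_n\int|\Psi|^2d\mu_n$.

(b) If $\kappa$ has full spectrum, then $S_k^v(Q)=0$ is equivalent to (S1), and $S_k(Q)=0$ is equivalent to (S2).

(c) The spectrum is full if $\kappa=\hat\mu$ and $\mu$ has full support. It is also full if $\kappa(x)=\int e^{-t\|Tx\|^2/2}\nu(dt)$, where $\nu\ne0$ is a finite measure on $(0,\infty)$ and $T$ is bounded and injective.

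(d) Let $\kappa$ have full spectrum. Let $b$ be the drift of $P$, where $U\in C^1$ and $DU$ is bounded on bounded sets. Then $S_k^v(Q)=0$ if and only if $Q=P$. The same holds for $S_k$ if (G) and (D) hold, or if $\|x\|+\|C^{1/2}DU\|\in L^2(Q)$.

Parts (a)–(c) need no regularity of $U$. In the setting of [WKD], they can therefore be combined with the uniqueness theorem for (S2) used there, which comes from [ABR]. Separation for SE-$T$ and IMQ-$T$ thus extends to both operators, and "$T^*$ surjective" weakens to "$T$ injective". Section 4 shows that injectivity cannot be dropped.

### Convergence

**Theorem 2 (obstructions).** Assume (G) and (D).

(a) There are probability measures $Q_N$ with no weakly convergent subsequence such that $S_k^v(Q_N)=O(N^{-1/2})$ for every moderate kernel $k$. They satisfy $\sup_N\int e^{\delta\|x\|^2}dQ_N<\infty$ for some $\delta>0$.

(b) If $k$ is bounded, then $S_k$ does not control weak convergence.

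All kernels in [WKD] are bounded with bounded derivatives, so none of their KSDs controls weak convergence.

Unbounded kernels repair the second-order KSD. Let $\nu\neq0$ be a possibly infinite measure on $(0,\infty)$ with $\int(t+t^2)\,\nu(dt)<\infty$. For a bounded operator $T$, put

$$\psi(r)=\int(1-e^{-tr})\,\nu(dt),$$

$$k_{\psi,T}(x,y)=\psi(\tfrac12\|Tx\|^2)+\psi(\tfrac12\|Ty\|^2)-\psi(\tfrac12\|T(x-y)\|^2).$$

With $k_t(x,y)=e^{-t\|T(x-y)\|^2/2}$, this equals $\int[k_t(x,y)-k_t(x,0)-k_t(0,y)+1]\,\nu(dt)$, so it is positive definite. Since $A$ annihilates constants, its Stein kernel is $\int h_t\,\nu(dt)$, where $h_t$ is the Stein kernel of $k_t$. The SE-$T$ and IMQ-$T$ discrepancies arise from finite $\nu$.

**Theorem 3 (sharp criterion).** Assume (G) and (D), and let $k=k_{\psi,T}$.

(a) For $T=I$, the discrepancy $S_k$ controls weak convergence if and only if

$$\int_1^\infty\frac{dr}{r^3|\psi''(r)|}<\infty.\tag{$*$}$$

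(b) The same criterion holds if $T$ is bounded below and (D) is assumed instead for the inner product $\langle Tx,Ty\rangle$.

(c) If $T$ is not bounded below, then $S_k$ does not control weak convergence.

The criterion does not depend on the target. The multiquadrics $\psi(r)=(1+r)^\beta-1$ with $0<\beta<1$ satisfy it, and $\psi(r)=\log(1+r)$ does not. If $DU$ is bounded, then (D) holds for every equivalent inner product, so the theorem decides every pair $(\psi,T)$.

**Theorem 4 (exact metrisation).** Assume (G), (D) and $\langle x,b(x)\rangle\le K(1+\|x\|^2)$. Let $V_0=\log(1+\|x\|^2)$, and let $V_p=(1+\|x\|^2)^{p/2}$ for $p>0$. Fix $p\ge0$ and put

$$k(x,y)=e^{\langle x,y\rangle-\|x\|^2-\|y\|^2}+V_p(x)V_p(y).$$

If $p=0$, every probability measure is admissible, and $S_k(Q_n)\to0$ if and only if $Q_n\to P$ weakly.

If $p>0$, the admissible measures are those with a finite $p$-th moment. For these, $S_k(Q_n)\to0$ if and only if $Q_n\to P$ in the $p$-Wasserstein sense, that is, weakly with $\|x\|^p$ uniformly integrable.

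The positive convergence results are qualitative; we do not prove rates.

## 3. The Stein identities

Fix a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$. Put $\chi_R(x)=\chi(\|x\|^2/R^2)$. We use two approximations, for $m=1,2$.

- **(A1)** Each $\varphi\in C_b^m(H_n)$ is the limit, in $C^m$ on bounded sets, of trigonometric polynomials that are bounded in $C_b^m$. To see this, cut off, periodise and take Fejér means.
- **(A2)** For $f\in C_b^m(H)$, the functions $f\circ\Pi_n$ are bounded in $C_b^m$. They and their gradients converge pointwise to $f$ and $Df$. For $m=2$, also $A(f\circ\Pi_n)\to Af$ pointwise.

In the rest of this section, $U\in C^1$ and $DU$ is bounded on bounded sets. Say that (S1) or (S2) holds *locally* if it holds for test functions with bounded support. When $\int\|b\|\,dQ<\infty$, multiplying by $\chi_R$ shows that the local identity implies the full one.

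Applying (S1) to $\partial_jf$ and summing over $j$ gives (S2). Gaussian integration by parts, applied to $fe^{-U}$, shows that $P$ satisfies both identities locally.

**Lemma 5.** Assume (D). If a finite measure $Q$ satisfies (S2) locally, then $\int e^{\delta\|x\|^2}dQ\le KQ(H)$. The constants $\delta>0$ and $K$ depend only on $a$, $c$ and $C$.

*Proof.* Let $\delta=a/(4\lambda_1)$, $u(r)=e^{\delta r}\chi(r/R^2)$ and $f(x)=-\int_{\|x\|^2}^\infty u$. Below, $u$ and $u'$ are evaluated at $\|x\|^2$. Since $u'\le\delta u$,

$$Af=2u\,(\operatorname{Tr}C-\langle x,b\rangle)+4u'\langle Cx,x\rangle\le2u\,(c_1-\tfrac a2\|x\|^2).$$

As $\int Af\,dQ=0$, we get

$$\int u\,dQ\le\int u\,(1+c_1-\tfrac a2\|x\|^2)\,dQ\le Q(H)\sup_{r\ge0}e^{\delta r}(1+c_1-\tfrac a2r)_+ .$$

Let $R\to\infty$. ∎

The next lemma is in the spirit of [BR, ABR]; we prove the version we need. We use this theorem of Bogachev and Röckner [BR]:

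> Let $\sigma$ be a probability measure on $\mathbb R^n$ and let $\beta\in L^2(\sigma;\mathbb R^n)$. Suppose $\int(\Delta\varphi+\langle\beta,\nabla\varphi\rangle)\,d\sigma=0$ for all $\varphi\in C_c^\infty$. Then $\sigma$ has a density $\rho\in W^{1,1}$, and $\|\nabla\rho/\rho\|_{L^2(\sigma)}\le\|\beta\|_{L^2(\sigma)}$.

**Lemma 6.** Let $Q$ be a probability measure.

(i) If $Q$ satisfies (S1) locally, then $Q=P$.

(ii) If $Q$ satisfies (S2) and $\|x\|+\|C^{1/2}DU\|\in L^2(Q)$, then $Q=P$.

(iii) Under (G) and (D), if $Q$ satisfies (S2) locally, then $Q=P$.

*Proof.* (i) The measure $M=e^UQ$ is finite on bounded sets. Applying (S1) to $e^Uf$ gives $\int(\lambda_j\partial_jf-x_jf)\,dM=0$ for all $f\in C_b^1$ with bounded support.

Let $M_n$ be the image of $\chi_1(x-\Pi_nx)M(dx)$ under $\Pi_n$. Take $f=\varphi(\Pi_nx)\chi_1(x-\Pi_nx)$ with $\varphi\in C_c^\infty(H_n)$. This shows that $\lambda_j\partial_jM_n=-x_jM_n$ in distributions for $j\le n$. Hence $M_n=\alpha_n(\Pi_n)_*N_C$ for a constant $\alpha_n$.

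We have $\alpha_nN_C(B_1)\le M_n(B_1)\le M(B_3)$, so the $\alpha_n$ are bounded. Since $\chi_1(x-\Pi_nx)\uparrow1$, the measure $M$ is finite and has the same finite-dimensional marginals as $M(H)N_C$. Thus $Q=P$.

(ii) Use the coordinates $y_j=x_j/\sqrt{\lambda_j}$, in which the gradient is $\nabla=C^{1/2}D$. Put $y^{(n)}=\sum_{j\le n}y_je_j$. Let $E_n$ be the closure in $L^2(Q;H)$ of $\{\nabla(\varphi\circ\Pi_n):\varphi\in C_c^\infty(H_n)\}$, and let $\pi_n$ be the orthogonal projection onto $E_n$. Cutting off and mollifying shows that $E_n$ also contains these gradients for $\varphi\in C_b^1(H_n)$. In particular the $E_n$ increase.

Suppose $f\in C^1$, $Df$ is bounded on bounded sets, and $\nabla f\in L^2(Q)$. The functions $\chi_R\cdot l\arctan(f/l)$ are in $C_b^1$, and their gradients tend to $\nabla f$ in $L^2(Q)$ as $R\to\infty$ and then $l\to\infty$. Applied on $H_n$ to $\frac12\|y^{(n)}\|^2$, this gives $y^{(n)}\in E_n$. Applied on $H$ to $U$ and combined with (A2), it gives $\pi_n\nabla U\to\nabla U$ in $L^2(Q)$.

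For $\varphi$ depending only on $y_1,\dots,y_n$, we have $A\varphi=\Delta\varphi-\langle y^{(n)}+\nabla U,\nabla\varphi\rangle$. So the $n$-th marginal of $Q$ satisfies the hypothesis of the quoted theorem with

$$\beta_n=-y^{(n)}-\pi_n\nabla U\in E_n.$$

Let $\rho_n$ be its density. Integration by parts shows that $\nabla\rho_n/\rho_n-\beta_n$ is orthogonal to $E_n$. The norm inequality then forces $\nabla\rho_n/\rho_n=\beta_n$. Therefore, for $f\in C_b^1(H)$ and $j\le n$,

$$\int\sqrt{\lambda_j}\,\partial_j(f\circ\Pi_n)\,dQ=\int(f\circ\Pi_n)\,\big(y_j+(\pi_n\nabla U)_j\big)\,dQ .$$

Let $n\to\infty$ and multiply by $\sqrt{\lambda_j}$. This gives (S1), and (i) applies.

(iii) By Lemma 5, all moderate functions are $Q$-integrable. So (ii) applies. ∎

**Tilted targets.** Assume (G) and (D). For $z=Cv$ with $\|z\|\le1$, define $P_z\propto e^{\langle v,x\rangle}P$. Lemma 5 shows that this can be normalised. It is the Gibbs measure with drift $b-z$, and that drift satisfies (D) with constants $a/2$ and $c+1/(2a)$. By Lemma 5 again, for some $\delta>0$,

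$$\sup_z\int e^{\delta\|x\|^2}dP_z<\infty.\tag{1}$$

So each moderate function is uniformly integrable for the family $(P_z)$. Removing the cut-off in the local identity (S1) for $P_z$ gives

$$\int(\lambda_j\partial_jf-b_jf)\,dP_z=-z_j\int f\,dP_z\tag{2}$$

for all $f\in C^1$ with $f$ and $Df$ moderate. Consequently, for $f\in C^2$ with $Df$ and $D^2f$ moderate,

$$\int b\,dP_z=z,\qquad\int Af\,dP_z=-\int\langle z,Df\rangle\,dP_z.\tag{3}$$

Note that $P_0=P$.

## 4. Proof of Theorem 1

The argument develops the limiting and continuity ideas in the proof of [WKD, Theorem 4.3].

**(a)** Let $h_n$ be the Stein kernel of $\kappa(\Pi_n(x-y))=\int e^{i\langle s,x-y\rangle}d\mu_n(s)$. The measure $\mu_n$ has finite fourth moments because $\kappa\in C^4$. Differentiation under the integral and Fubini's theorem give $\iint h_n\,dQ\,dQ=\int|\Psi|^2d\mu_n$.

The derivatives of $\kappa$ are bounded and continuous, and $\sum\lambda_j<\infty$. Hence $h_n\to h$ pointwise, and

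$$|h_n(x,y)|\le K(1+\|b(x)\|)(1+\|b(y)\|).$$

Dominated convergence gives the formula for $S_k$. The proof for $S_k^v$ is the same and needs only second moments of $\mu_n$.

**(b)** By (A1), (A2) and dominated convergence, (S1) is equivalent to $\Phi\equiv0$ and (S2) is equivalent to $\Psi\equiv0$. By (a), these conditions make the respective KSDs vanish.

For the converse, let $L$ be the square root of the positive trace-class operator

$$C+\int\frac{x\otimes x}{1+\|x\|^2}\,dQ+\int\frac{b\otimes b}{1+\|b\|}\,dQ .$$

Suppose $\|L(s_l-s_0)\|\to0$. Then $C^{1/2}s_l\to C^{1/2}s_0$, and $\langle s_l,x\rangle\to\langle s_0,x\rangle$ in $Q$-probability. By Cauchy–Schwarz, also $\langle s_l,b\rangle\to\langle s_0,b\rangle$ in $L^1(Q)$. Hence $\Phi(s_l)\to\Phi(s_0)$ and $\Psi(s_l)\to\Psi(s_0)$.

So if $\Psi(s_0)\ne0$, there are $\varepsilon,\eta>0$ with $|\Psi|\ge\varepsilon$ on $\{\|L(s-s_0)\|<\eta\}$. Full spectrum, applied to $L/\eta$, and part (a) give $S_k(Q)>0$. The same argument applies to $\Phi$.

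**(c)** If $\kappa=\hat\mu$, then $\mu_n=(\Pi_n)_*\mu\to\mu$ weakly, and the portmanteau theorem gives the claim.

For $\kappa=e^{-t\|Tx\|^2/2}$, the measure $L_*\mu_n$ is the law of $\sqrt t\sum_j\gamma_jL\Pi_nT^*e_j$, where the $\gamma_j$ are independent standard normal variables. We have $L\Pi_nT^*\to LT^*$ in Hilbert–Schmidt norm. So these laws converge weakly to a Gaussian measure whose support is the closure of $LT^*(H)$.

Since $T$ is injective, $T^*(H)$ is dense, and this support contains $Ls_0$. Thus $\liminf_n\mu_n\{\|L(s-s_0)\|<1\}>0$. Fatou's lemma extends this to mixtures over $t$.

**(d)** Combine (b), Lemma 6 and the Stein identities for $P$. ∎

*Injectivity is needed.* Let $P=N_C$ and let $Tz=0$ with $z\ne0$. All functions in $\mathcal H_k$ are invariant under translation by $z$. So the integrals of $A_vF$ against the translates of $P$ by $\pm z$ are $\mp\int\langle z,F\rangle\,dP$. The same holds for $Af$, with $F=Df$. The equal mixture of the two translates differs from $P$, but both of its KSDs vanish.

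## 5. Compactness and a Lyapunov criterion

Assume (G) and (D) from now on. Put $w_t(x)=e^{-t\|x\|^2/2}$. Let $C_0$ be the space of bounded continuous functions on $H$ that tend to $0$ as $\|x\|\to\infty$.

Balls in $H$ are not compact, so moment bounds do not give tightness. The next proposition shows that the second-order operator supplies the missing compactness.

**Proposition 7.** Fix $t>0$. Let $Q_n$ be probability measures such that $\int A(w_te^{i\langle s,\cdot\rangle})\,dQ_n\to0$ for every $s\in H$. Then every subsequence has a further subsequence, and a number $\theta\in[0,1]$, along which

$$\int\zeta\,dQ_n\to\theta\int\zeta\,dP\qquad\text{for all }\zeta\in C_0 .$$

If $\theta=1$, this subsequence converges weakly to $P$.

*Proof.* Write $w=w_t$.

*Step 1: more test functions.* For $f\in C_b^2$,

$$|A(wf)|\le Kw\,(1+\|x\|^2)(1+\|b\|)\,(|f|+\|Df\|+\|D^2f\|).$$

The function $w(1+\|x\|^2)(1+\|b\|)$ lies in $C_0$ by (G). So the approximation (A1) becomes uniform on $H$ after we multiply by $w$ and apply $A$. It follows that

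$$\int A(w\cdot\varphi\circ\Pi_m)\,dQ_n\to0\qquad\text{for all } m \text{ and all }\varphi\in C_b^2(H_m).\tag{4}$$

*Step 2: no mass escapes to high coordinates.* Write $u=\Pi_mx$, $v=x-u$ and $\tau_m=\sum_{j>m}\lambda_j$. For $R\ge1$, the function

$$f(x)=\chi_R(u)\,w(v)=w(x)\,(\chi_R/w)(u)$$

is allowed in (4). With $\chi'$ and $\chi''$ evaluated at $\|u\|^2/R^2$,

$$\begin{aligned}Af={}&\chi_R(u)w(v)\big[t\langle v,b\rangle-t\tau_m+t^2\langle Cv,v\rangle\big]\\&+w(v)\big[2R^{-2}\chi'\,(\operatorname{Tr}(C\Pi_m)-\langle u,b\rangle)+4R^{-4}\chi''\langle Cu,u\rangle\big].\end{aligned}$$

Put $\epsilon(x)=\langle v,C\,DU(x)\rangle$. Then $\langle v,b\rangle=\|v\|^2+\epsilon$, and (D) gives $\langle u,b\rangle\ge-c-\|v\|^2-\epsilon$.

The function $Af$ vanishes unless $\|u\|\le2R$. On that set, (G) gives

$$w(v)|\epsilon|\le\lambda_{m+1}e^{2tR^2}w(x)\|x\|\,\|DU(x)\|\le K_R\tau_m .$$

Also $\chi'\le0$, and $\|v\|^2w(v)$ is bounded. Hence, on all of $H$,

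$$Af\ge t\chi_R(u)\|v\|^2w(v)-KR^{-2}-K_R\tau_m,$$

where $K$ is independent of $R$ and $m$, and $K_R$ is independent of $m$. For $R_0\le R$, (4) now yields

$$\limsup_m\limsup_n\int_{B_{R_0}}\|x-\Pi_mx\|^2dQ_n\le t^{-1}e^{tR_0^2/2}KR^{-2}.$$

Letting $R\to\infty$ shows that the left side is $0$. Since $\|x-\Pi_mx\|$ decreases to $0$ in $m$, we may replace $\limsup_n$ by $\sup_n$.

*Step 3: the limit.* The measures $(1+\|x\|^2)^{-1}Q_n$ have uniformly small mass outside large balls. By Step 2, they also concentrate uniformly near $H_m$ as $m\to\infty$. So they are tight. Pass to a weakly convergent subsequence and write its limit as $(1+\|x\|^2)^{-1}Q$.

Then $\int\zeta\,dQ_n\to\int\zeta\,dQ$ for all bounded continuous $\zeta$ with bounded support. Thus $Q(H)\le1$, and the convergence extends to $C_0$ by uniform approximation.

By (4), $\int A(w\cdot\varphi\circ\Pi_m)\,dQ=0$. If $f\in C_b^2$ has bounded support, applying (A2) to $f/w$ gives $\int Af\,dQ=0$. By Lemma 6(iii), $Q=\theta P$ with $\theta=Q(H)$.

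If $\theta=1$, then $\lim_R\lim_n\int(1-\chi_R)\,dQ_n=0$, and weak convergence follows. ∎

Call $k$ *rich* if, for some $t>0$, the space $\mathcal H_k$ contains $w_t\cos\langle s,\cdot\rangle$ and $w_t\sin\langle s,\cdot\rangle$ for all $s\in H$. For a rich kernel, $S_k(Q_n)\to0$ implies the hypothesis of Proposition 7.

Every kernel $w_t(x)e^{\alpha\langle x,y\rangle}w_t(y)$ with $\alpha>0$ is rich. Indeed, it has the feature map $w_t(x)\big(\sqrt{\alpha^j/j!}\;x^{\otimes j}\big)_{j\ge0}$. The function $w_te^{i\langle s,\cdot\rangle}$ has coefficients $i^js^{\otimes j}/\sqrt{\alpha^jj!}$, whose squared norms sum to $e^{\|s\|^2/\alpha}$. Taking $\alpha=t$ shows that $e^{-t\|x-y\|^2/2}$ is rich.

Lyapunov functions were used to enforce tightness on $\mathbb R^d$ in [GM, BSGM]. For rich moderate kernels on $H$, they characterise convergence control.

**Proposition 8.**

(i) If $S_k$ controls weak convergence, then some $f\in\mathcal H_k$ satisfies $Af\ge1$ on $\{\|x\|\ge1\}$.

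(ii) If $k$ is rich and moderate, and some $f\in\mathcal H_k$ satisfies $Af\ge1$ outside a ball, then $S_k$ controls weak convergence.

*Proof.* (i) Since $P(\|x\|<1)>0$, finitely supported measures on $\{\|x\|\ge1\}$ cannot converge weakly to $P$. So the closed convex hull of $\{\xi(x):\|x\|\ge1\}$ does not contain $0$. Let $f_0$ be its element of least norm, and take $f=f_0/\|f_0\|_k^2$.

(ii) Let $S_k(Q_n)\to0$. From any subsequence, extract a further one as in Proposition 7. For large $R$ we have $Af\ge\chi_RAf+1-\chi_R$. Therefore

$$0=\lim_n\int Af\,dQ_n\ge\theta\int\chi_RAf\,dP+1-\theta\int\chi_R\,dP .$$

By (3), the right side tends to $1-\theta$ as $R\to\infty$. So $\theta=1$. ∎

## 6. Proof of Theorem 2

**(a)** Each $e_j$ lies in the range of $C$, so we can set

$$Q_N=\frac1N\sum_{j=N+1}^{2N}P_{e_j}.$$

The moment bound follows from (1).

Let $\sum_l\|F_l\|_k^2\le1$. The series $\sum_l|\lambda_l\partial_lF_l-b_lF_l|$ is bounded by a moderate function, so we may apply (2) term by term. This gives

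$$\Big|\int A_vF\,dQ_N\Big|=\frac1N\Big|\sum_{j=N+1}^{2N}\int F_j\,dP_{e_j}\Big|\le\frac KN\sum_{j=N+1}^{2N}\|F_j\|_k\le\frac K{\sqrt N},$$

where $K=\sup_j\int k(x,x)^{1/2}dP_{e_j}<\infty$.

By (3), $\int b_j\,dP_{e_j}=1$. Hence $\int\|b-\Pi_mb\|\,dQ_N\ge1$ for $N\ge m$. Suppose a subsequence converged weakly to some $Q$. Uniform integrability would give $\int\|b\|\,dQ<\infty$ and $\int\|b-\Pi_mb\|\,dQ\ge1$ for every $m$. This contradicts dominated convergence.

**(b)** We use Stegall's variational principle [St]:

> If $F$ is continuous and bounded above on a closed ball of $H$, then there are arbitrarily small $q\in H$ for which $F+\langle q,\cdot\rangle$ attains its maximum on that ball.

Suppose $S_k$ controls weak convergence. By Proposition 8(i), some $f\in\mathcal H_k$ satisfies $Af\ge5$ on $\{\|x\|\ge1\}$. Since $k$ is bounded, $|f|\le M$ for some $M$. Make the following choices in order.

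- Choose $R_0\ge1$ with $\log(1+R_0^2)\ge2M+5$ and $R_0^2\ge2c_1$.
- Choose $R>R_0$ with $\log(1+R^2)\le R^2/R_0^2$.
- Put $\Lambda=\sup_{B_R}(\|DU\|+\|b\|)$, and choose $j$ with $\lambda_j(2+\Lambda)\le1$.

Define

$$F(x)=f(x)+\log(1+x_j^2)-\|x\|^2/R_0^2 .$$

Then $F(R_0e_j)\ge M+4$, while $F\le M+1$ on $B_1$ and on the sphere $\|x\|=R$.

Take $q$ as in Stegall's principle for $B_R$, with $\|q\|R\le1$ and $\|q\|\Lambda<1$. The maximiser $x$ of $F+\langle q,\cdot\rangle$ then satisfies $1<\|x\|<R$. At an interior maximum, $A(F+\langle q,\cdot\rangle)(x)\le0$.

On the other hand, $Af(x)\ge5$, and

$$A\log(1+x_j^2)=\lambda_j\frac{2-2x_j^2}{(1+x_j^2)^2}-\frac{2x_j(x_j+\lambda_j\partial_jU)}{1+x_j^2}\ge-2-\lambda_j(2+\Lambda)\ge-3,$$

$$A(-\|x\|^2/R_0^2)\ge-2c_1/R_0^2\ge-1,\qquad A\langle q,\cdot\rangle=-\langle q,b\rangle>-1 .$$

The four terms have a positive sum, which is a contradiction. ∎

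## 7. Proof of Theorem 3

Put $g(r)=-\psi''(r)=\int t^2e^{-tr}\nu(dt)$. This function is positive and decreases to $0$. Put $G_i=4^ig(2^i)$. By monotonicity,

$$\frac1{8G_i}\le\int_{2^i}^{2^{i+1}}\frac{dr}{r^3g(r)}\le\frac4{G_{i+1}} .$$

So $(*)$ is equivalent to $\sum_{i\ge0}G_i^{-1}<\infty$.

For part (a), let $T=I$. Write $S=S_k$, and let $S_t$ be the second-order KSD of $k_t$. We have $h(x,x)=\psi'(0)\|b(x)\|^2+\text{const}$, so $Q$ is admissible exactly when $\int\|b\|\,dQ<\infty$. Also $|h_t(x,y)|\le K(t+t^2)(1+\|b(x)\|)(1+\|b(y)\|)$. Fubini's theorem therefore gives

$$S(Q)^2=\int S_t(Q)^2\,\nu(dt).\tag{5}$$

### Sufficiency of $(*)$

Write $r(x)=\|x\|^2/2$. The function $w_t=k_t(\cdot,0)$ has norm $1$ in $\mathcal H_{k_t}$. By (D),

$$Aw_t=tw_t\big(\langle x,b\rangle-\operatorname{Tr}C+t\langle Cx,x\rangle\big)\ge2a\,tr\,e^{-tr}-c_1t .$$

Hence $2a\int tr\,e^{-tr}dQ\le S_t(Q)+c_1t$. Take $L^2(\nu)$ norms and use (5):

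$$2a\Big(\iint r(x)r(y)\,g\big(r(x)+r(y)\big)\,dQ\,dQ\Big)^{1/2}\le S(Q)+c_1\sqrt{g(0)} .$$

Let $q_i=Q(2^{i-2}\le r<2^{i-1})$. Keeping only pairs $x,y$ in the same shell shows that the double integral is at least $\frac1{16}\sum_iq_i^2G_i$. By Cauchy–Schwarz,

$$Q(r\ge2^{i_0-2})\le\frac2a\Big(S(Q)+c_1\sqrt{g(0)}\Big)\Big(\sum_{i\ge i_0}G_i^{-1}\Big)^{1/2}.\tag{6}$$

Now let $S(Q_n)\to0$. By (5), every subsequence has a further subsequence along which $S_t(Q_n)\to0$ for some $t>0$. Since $k_t$ is rich, Proposition 7 applies. By (6) and $(*)$, the masses $Q_n(\|x\|>R)$ tend to $0$ uniformly in $n$ as $R\to\infty$. So $\theta=1$, and $Q_n\to P$ weakly.

### Necessity of $(*)$

Assume $\sum_iG_i^{-1}=\infty$. We construct finitely supported measures that escape to infinity while their KSD tends to $0$. As in the counterexample of [GM], mass is spread over many distant atoms. Here it must also be spread over many scales.

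*The drift is surjective.* Fix $z\in H$. The map $x\mapsto z-C\,DU(x)$ is continuous and sends bounded sets to relatively compact sets. Suppose $x=\sigma(z-C\,DU(x))$ with $\sigma\in[0,1]$. Then $(1-\sigma)x+\sigma b(x)=\sigma z$, and (D) gives

$$\min(1,a)\|x\|^2\le c+\|z\|\,\|x\|.\tag{7}$$

Schaefer's theorem [GT, Theorem 11.3] states that a compact map $\Theta$ of a Banach space has a fixed point if the solutions of $x=\sigma\Theta(x)$, $\sigma\in[0,1]$, form a bounded set. So $b(x)=z$ has a solution, and it satisfies (7).

*The measures.* Fix integers $1\le i_0\le i_1$ and put $R_i=2^{(i+1)/2}$. For $i_0\le i\le i_1$ and $j\ge1$, choose $x^{ij}$ with $b(x^{ij})=R_ie_j$. By (7), these points lie in one bounded set. Define

$$Q=\sum_{i=i_0}^{i_1}\frac{q_i}N\sum_{j=N+1}^{2N}\delta_{x^{ij}},\qquad q_i=\frac\eta{G_i},\qquad\eta=\Big(\sum_{i=i_0}^{i_1}G_i^{-1}\Big)^{-1}.$$

We have $x^{ij}=R_ie_j-C\,DU(x^{ij})$ and $\lambda_l\to0$. Hence, uniformly over $i$ and over $j,l>N$,

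$$\langle x^{ij},e_l\rangle=R_i\delta_{jl}+o(1)\qquad(N\to\infty).\tag{8}$$

*The discrepancy.* Split $\xi=\xi^0-\xi^1$, where $\xi^0(x)$ represents $f\mapsto\operatorname{Tr}(CD^2f(x))$ and $\xi^1(x)$ represents $f\mapsto\langle b(x),Df(x)\rangle$. Let $h^0$ and $h^1$ be their Gram kernels. Then

$$S(Q)^2\le2\iint h^0\,dQ\,dQ+2\iint h^1\,dQ\,dQ .$$

Put $d=\|x-y\|^2/2$. Direct differentiation, together with the bound $\|D^4w_t(x-y)\|\le Kt^2e^{-td/2}$, gives

$$|h^0(x,y)|\le Kg(d/2),$$

$$h^1(x,y)=\psi'(d)\langle b(x),b(y)\rangle-g(d)\langle x-y,b(x)\rangle\langle x-y,b(y)\rangle .$$

Here $K$ depends only on $C$.

Take $x=x^{ij}$ and $y=x^{i'l}$. Pairs with $j=l$ have total weight $1/N$, and both kernels are bounded on our points. These pairs contribute $o(1)$.

For $j\ne l$ we have $\langle b(x),b(y)\rangle=0$. By (8),

$$\langle x-y,b(x)\rangle=2^{i+1}+o(1),\qquad\langle x-y,b(y)\rangle=-2^{i'+1}+o(1),\qquad d\ge2^i+2^{i'}-o(1).$$

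In particular $d\ge2^{\max(i,i')}$ for large $N$. Since $g$ decreases,

$$\limsup_N\iint h^1\,dQ\,dQ\le8\sum_{i\le i'}q_iq_{i'}2^{i+i'}g(2^{i'})=8\eta\sum_{i\le i'}q_i2^{i-i'}\le16\eta .$$

Therefore

$$\limsup_NS(Q)^2\le2Kg(2^{i_0-1})+32\eta .$$

Choose $i_0$ large. Then choose $i_1$ so large that $\eta$ is small, which is possible because the series diverges. Finally choose $N$ large. This makes $S(Q)$ arbitrarily small, while by (8) the measure $Q$ is carried by $\{\|x\|\ge R_{i_0}-1\}$. This proves (a).

### General $T$

**(b)** Give $H$ the equivalent inner product $\langle Mx,y\rangle$, where $M=T^*T$. The gradient becomes $M^{-1}D$, and the covariance of $N_C$ becomes $CM$. So $b$ and $A$ are unchanged, and (G) still holds. In the new inner product the kernel is $k_{\psi,I}$, and (a) applies.

**(c)** The range of $C$ is dense, so it contains unit vectors $z_n$ with $Tz_n\to0$. Functions $f\in\mathcal H_k$ have bounded first and second derivatives, and

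$$|\langle z,Df(x)\rangle|\le\|f\|_k\sqrt{\psi'(0)}\,\|Tz\|.$$

By (3), $S_k(P_{z_n})\le\sqrt{\psi'(0)}\,\|Tz_n\|\to0$.

If $P_{z_n}\to P$ weakly, then (1) and (3) would give

$$1=\|z_n\|^2=\iint\langle b(x),b(y)\rangle\,dP_{z_n}\,dP_{z_n}\longrightarrow\Big\|\int b\,dP\Big\|^2=0,$$

which is impossible. ∎

## 8. Proof of Theorem 4

Damping a kernel to bound its Stein kernel follows [BSGM], and adding a growing term to control moments follows [KBGM].

The kernel $k^\circ(x,y)=w_2(x)e^{\langle x,y\rangle}w_2(y)$ is rich. On the diagonal, its derivatives are bounded by a polynomial in $\|x\|$ times $e^{-\|x\|^2}$. By (G) and Cauchy–Schwarz, its Stein kernel $h^\circ$ is bounded. It is also continuous.

The space $\mathcal H_k$ contains $\mathcal H_{k^\circ}$ and $V_p$. So $k$ is rich, and it is clearly moderate. Its Stein kernel is

$$h(x,y)=h^\circ(x,y)+AV_p(x)\,AV_p(y).$$

Write $V_p=\phi(\|x\|^2)$. Then

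$$-AV_p=2\phi'\,(\langle x,b\rangle-\operatorname{Tr}C)-4\phi''\langle Cx,x\rangle .$$

Here $\phi'(r)$ is a positive multiple of $(1+r)^{p/2-1}$, and $r|\phi''(r)|\le K\phi'(r)$. The two bounds on $\langle x,b\rangle$ therefore give, for some $\varepsilon>0$,

$$|AV_p|\le K(1+\|x\|^p)\ \text{ everywhere},\qquad-AV_p\ge\varepsilon\|x\|^p\ \text{ outside a ball},\tag{9}$$

with the convention $\|x\|^0=1$. This identifies the admissible measures.

Suppose $S_k(Q_n)\to0$. Proposition 8(ii), applied with $f=-V_p/\varepsilon$, gives $Q_n\to P$ weakly. If $p>0$, use (9) to choose a constant $K'$ such that $W:=K'-AV_p\ge\varepsilon\|x\|^p$ everywhere. Since $V_p\in\mathcal H_k$, and by (3),

$$\int W\,dQ_n\to K'=\int W\,dP .$$

A nonnegative continuous function whose integrals converge in this way along a weakly convergent sequence is uniformly integrable. So $W$ is uniformly integrable, and hence so is $\|x\|^p$.

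Conversely, suppose $Q_n\to P$ weakly with $\|x\|^p$ uniformly integrable; the second condition is vacuous for $p=0$. The kernel $h$ is continuous, and $|h(x,y)|\le K(1+\|x\|^p)(1+\|y\|^p)$. Hence

$$S_k(Q_n)^2=\iint h\,dQ_n\,dQ_n\to\iint h\,dP\,dP=S_k(P)^2=0,$$

where the last equality follows from (3). ∎
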